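\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\bk}{\backslash}
\newcommand{\be}{\mathbf e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Approximation of every point by a generic orbit]{Approximation of every point in the plane by a generic lattice orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any lattice $\G<\SL_2(\R)$, we show that almost every $\G$-orbit in the plane approximates all nonzero points with exponent at least $5/13$. The uniform exponent is at least $1/4$, and at least $3/10$ if $\G$ is not cocompact. The bounds do not depend on the spectral gap, and for $\SL_2(\Z)$ they improve the exponents $1/3$ and $1/4$ of Laurent and Nogueira.
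\end{abstract}

\maketitle

\section{Introduction}
Let $\G$ be a lattice in $G=\SL_2(\R)$, acting linearly on $\R^2$, and write $\G_T$ for the set of its elements of Hilbert--Schmidt norm at most $T$. Almost every orbit $\G u$ is dense, and the limiting distribution of the finite pieces $\G_Tu$ is known \cite{Led99,GW07}. Laurent and Nogueira \cite{LN12a} introduced two exponents for the speed at which these pieces approach a target $v$.

\begin{Def}
The exponent $\mu_\G(u,v)$ is the supremum of the $\alpha$ for which $\|\g u-v\|<\|\g\|^{-\alpha}$ has infinitely many solutions $\g\in\G$. The uniform exponent $\hat\mu_\G(u,v)$ is the supremum of the $\alpha$ for which $\|\g u-v\|\le T^{-\alpha}$ has a solution $\g\in\G_T$ for every large $T$.
\end{Def}

We study how well a single orbit approximates \emph{all} targets. No exponent above $1/2$ is possible, since a dense orbit has $\mu_\G(u,v)\le 1/2$ for almost every $v$ \cite{LN12b}.

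For $\G=\SL_2(\Z)$, Laurent and Nogueira \cite[Theorem 2]{LN12a} used continued fractions to prove that $\mu_\G(u,v)\geq 1/3$ for all $v$ whenever $\G u$ is dense. They also proved that $\hat\mu_\G(u,v)\geq 1/4$ for all $v$ when the slope of $u$ has irrationality exponent $2$.

For a general lattice, the known bounds involve the number $\tau\in[0,1/2)$ for which the nonzero Laplace spectrum lies in $[\frac14-\tau^2,\infty)$. Maucourant and Weiss \cite{MW12} obtained a positive exponent from effective equidistribution of horocycles. Kelmer \cite{Kel16}, building on the use of mean ergodic theorems by Ghosh, Gorodnik and Nevo \cite{GGN18}, showed that almost every $u$ satisfies
\begin{equation}\label{e:Kelmer}
\hat\mu_\G(u,v)\geq \frac{1-2\tau}{5}\quad\text{for all } v\neq 0 .
\end{equation}
For a target fixed in advance he obtained $\frac{1-2\tau}{3}$. There are lattices with $\tau$ arbitrarily close to $1/2$, and for these both bounds are arbitrarily small.

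We call $u$ \emph{Diophantine} if the geodesic ray it determines makes only sublinear excursions into the cusps (see Section \ref{s:height}). Almost every $u$ is Diophantine, and so is every $u\ne0$ when $\G$ is cocompact. For $\SL_2(\Z)$ the condition says that the slope of $u$ has irrationality exponent $2$. We prove the following.

\begin{thm}\label{t:main}
Let $\G\subseteq \SL_2(\R)$ be any lattice.
\begin{enumerate}
\item For almost every $u\in\R^2$ we have $\mu_\G(u,v)\geq \frac5{13}$ for all $v\in\R^2\setminus\{0\}$.
\item For every Diophantine $u$ we have $\hat\mu_\G(u,v)\geq\frac14$ for all $v\in\R^2\setminus\{0\}$.
\item If $\G$ is not cocompact, then for every Diophantine $u$ we have $\hat\mu_\G(u,v)\geq\frac3{10}$ for all $v\in\R^2\setminus\{0\}$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (2) improves \eqref{e:Kelmer} for every lattice, including those with $\tau=0$, and holds for an explicit set of orbits. For almost every orbit of $\SL_2(\Z)$, parts (1) and (3) raise the exponents $1/3$ and $1/4$ of \cite{LN12a} to $5/13=0.384\ldots$ and $3/10$.
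\end{rem}

\begin{rem}
The difficulty is that $v$ may depend on $u$. Proposition \ref{p:miss} shows that $\G_Tu$ misses a given ball of radius about $\delta$ with probability at most $T^{\epsilon}/(T\delta^2)$. This is enough for the exponent $1/2$ at one target, but a union bound over $\delta^{-2}$ balls gives only $1/4$. For part (1) we use that a badly approximable target is missed at every scale, and we show that the probabilities at well separated scales essentially multiply.
\end{rem}

\begin{rem}
It is natural to expect that all three bounds can be replaced by $1/2$. We do not prove this. The iteration behind part (1) cannot, in its present form, go beyond $2/(1+\sqrt{17})=0.390\ldots$.
\end{rem}

\begin{rem}
The reduction to a variance estimate for horocycle averages follows \cite{GGN18,Kel16}. We separate high and low frequencies, as is done in incidence geometry \cite{GSW19}, and treat the high frequencies by a commutator argument in the style of Putnam and Kato \cite{Kat68}. Bounds independent of the spectral gap are known for twisted horocycle integrals \cite{FFT16}. Lemma \ref{l:coarse} uses Margulis' thickening argument, and Lemma \ref{l:return} is an overlap count like that of C\'ordoba \cite{Cor77}. For part (3) we add a second unipotent factor to the construction of \cite{LN12a}.
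\end{rem}

\section{Preliminaries and notation}
\subsection{Notation}
The symbols $\ll$, $O(\cdot)$ and $\asymp$ have their usual meaning. Implied constants may depend on $\G$ and on fixed exponents, compact sets and bump functions. When a large parameter $T$ is present, $A\lessapprox B$ means that $A\ll_\epsilon T^\epsilon B$ for every $\epsilon>0$. For a function $\omega$ on $\R$ we put $\omega_q(z)=q^{-1}\omega(z/q)$. Norms of functions are $L^2$ norms unless indicated otherwise.

\subsection{Coordinates}
Let $\be_1,\be_2$ be the standard basis of $\R^2$, and put
$$n_x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad a_y=\begin{pmatrix}\sqrt y&0\\0&1/\sqrt y\end{pmatrix},\quad \bar n_z=\begin{pmatrix}1&0\\z&1\end{pmatrix},\quad [x,t,z]=n_xa_{e^t}\bar n_z .$$
Then $a_yn_xa_y^{-1}=n_{yx}$ and $a_y\bar n_za_y^{-1}=\bar n_{z/y}$. We use the Haar measure $e^{-t}\,dx\,dt\,dz$ and denote the induced finite measure on $\G\bk G$ by $m$.

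Let $X,H,Y$ generate the groups $n_x,a_{e^t},\bar n_z$, and let them act on functions by differentiating right translation. We have
\begin{equation}\label{e:right}
[x,t,z]\,n_\xi=\Big[x+\frac{e^t\xi}{1+z\xi},\ t-2\log(1+z\xi),\ \frac{z}{1+z\xi}\Big]\qquad(1+z\xi>0),
\end{equation}
\begin{equation}\label{e:fields}
X=e^t\partial_x-2z\partial_t-z^2\partial_z,\qquad H=\partial_t+z\partial_z .
\end{equation}

A vector $u$ in the upper half of $\R^2$ can be written uniquely as $u=g_u\be_2$ with $g_u=[x_u,t_u,0]$. This identifies the upper half with the $(x,t)$-plane, and scaling a vector becomes translation in $t$. For subsets of this plane, boundedness and the area $|S|$ refer to the coordinates $(x,t)$. We say that $w$ is \emph{$(p,\eta)$-close} to $u$ if $|x_w-x_u|\ll p$ and $|t_w-t_u|\ll\eta$. Two facts about points $u,w$ in a bounded region will be used often.

\begin{itemize}
\item[(A)] If $\g u=w$, then $\g g_u=g_w\bar n_z$ with $1+|z|\asymp\|\g\|$.
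\item[(B)] If $w$ is $(\delta/T,\delta)$-close to $u$, $\|\g\|\ll T$ and $\|\g u\|\ll1$, then $\g w=\g u+O(\delta)$. If also $\g u$ lies in a bounded region and $\delta$ is small, then $\g w$ is $(\delta/T,\delta)$-close to $\g u$.
\end{itemize}

Fact (A) holds because $\{\bar n_z\}$ is the stabilizer of $\be_2$. For (B), write $w=(1+O(\delta))u+O(\delta/T)$, and note that $\g$ preserves $|\det(u,w)|\asymp|x_u-x_w|$.

\subsection{Heights}\label{s:height}
Put $\hgt(g)=\min_{\g\in\G}\|\g g\|^2$. This is comparable to the exponential of the distance from $\G g$ to a base point. Since $\#\G_T\ll T^2$, we have
\begin{equation}\label{e:count}
\#\{\g\in\G:\|g_1^{-1}\g g_2\|\le L\}\ll L^2\hgt(g_1)\hgt(g_2).
\end{equation}
Consequently, for $u,w$ in a bounded region and $1/T\le p\le1$,
\begin{equation}\label{e:box}
\#\{\g:\|\g\|\ll T,\ \g u\text{ is $(p,1)$-close to }w\}\ll pT\,\hgt(g_wa_p)\hgt(g_ua_{1/T}).
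\end{equation}
Indeed, (A) shows that $\|(g_wa_p)^{-1}\g g_ua_{1/T}\|\ll\sqrt{pT}$ for these $\g$.

A vector $u=g\be_2$ is \emph{Diophantine} if
\begin{equation}\label{e:dioph}
\hgt(ga_{1/T})\ll_\epsilon T^\epsilon\qquad(T\geq1)
\end{equation}
for every $\epsilon>0$. This does not depend on the choice of $g$. It holds for almost every $u$ by Sullivan's logarithm law \cite{Sul82}.

\subsection{Equidistribution of horocycles}
There is $c_0=c_0(\G)\in(0,1/2)$ such that, for $f\in C_c^\infty(\G\bk G)$ with mean $\bar f$, all $g\in G$ and all $L>0$,
$$\frac1L\int_0^Lf(\G gn_x)\,dx=\bar f+O\Big(\|f\|_{C^4}\big(\hgt(ga_L)/L\big)^{c_0}\Big).$$
This is due to Burger \cite{Bur90} for cocompact $\G$ and to Str\"ombergsson \cite[Theorem 1]{Str13} otherwise; see \cite[\S5]{MW12} for the formulation in $\SL_2(\R)$. Take $g=hn_{x_0}a_{1/T}$ and $L=\ell T$, with $h$ in a compact set and $|x_0|,\ell\ll\delta\le1$. Then $\hgt(ga_L)\ll1/\ell$. Hence, for every interval $I$ contained in $|x|\ll\delta$,
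\begin{equation}\label{e:equi}
\int_If(\G hn_xa_{1/T})\,dx=|I|\bar f+O\big(\delta\,\|f\|_{C^4}(T\delta^2)^{-c_0}\big).
\end{equation}
The size of $c_0$ will not affect our exponents.

\section{Proof of main results}
We begin with a variance estimate for the number of orbit points in a union of small rectangles. We apply it first to a single target, and then to the set of starting points that miss a target at all scales. After that we give a direct construction for lattices with cusps. Theorem \ref{t:main} is deduced in the last subsection.

\subsection{A variance estimate}
Let $\pi_z$ denote right translation by $\bar n_z$ on $L^2(\G\bk G)$. For a real even $\chi\in C_c^\infty(\R)$, consider the self-adjoint operator $\beta_T=\int\chi_T(z)\pi_z\,dz$.

\begin{lem}\label{l:comm}
Let $r\geq0$ be an integer and let $0<p,\eta\le1$. Suppose that $f\in C_c^\infty(\G\bk G)$ satisfies
$$\|(\eta H)^lf\|+p\|X(\eta H)^lf\|\le M\qquad(0\le l\le r).$$
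Then
$$\|\beta_T(\eta H)^rf\|\ll_{\chi,r}\Big(\sqrt{\frac{\eta}{pT}}+\eta^r\Big)M .$$
\end{lem}

\begin{proof}
We have $\pi_zX\pi_{-z}=X-2zH-z^2Y$ and $\pi_zH\pi_{-z}=H+zY$. With $\xi=z+z'$, these give
$$[X,\pi_\xi]=2\xi\,\pi_{\xi/2}H\pi_{\xi/2},\qquad \pi_zH\pi_{z'}=\pi_{\xi/2}\Big(H+\frac{z-z'}2Y\Big)\pi_{\xi/2}.$$
Integrate the second identity against $\chi_T(z)\chi_T(z')$. The term containing $Y$ cancels by symmetry, so
$$\beta_TH\beta_T=[X,D],\qquad D=\int_0^\infty(\chi*\chi)_T(\xi)\,\frac{\pi_\xi-\pi_{-\xi}}{2\xi}\,d\xi .$$
The integrals $\int_0^L\sin(b\xi)\,d\xi/\xi$ are bounded uniformly in $b$ and $L$. Integration by parts and the spectral theorem therefore give $\|D\|\ll1/T$. Since $X$ is skew-symmetric, for $f_1,f_2\in C_c^\infty(\G\bk G)$ we obtain
$$|\langle H\beta_Tf_1,\beta_Tf_2\rangle|\ll T^{-1}\big(\|f_1\|\|Xf_2\|+\|Xf_1\|\|f_2\|\big).$$

Another integration by parts gives $\beta_TH=H\beta_T-\tilde\beta_T$, where $\tilde\beta_T$ is formed with the even function $(z\chi)'$. Take $f_1=\eta(\eta H)^{r-1}f$ and $f_2=Hf_1$, and expand $\|\beta_Tf_2\|^2=\langle(H\beta_T-\tilde\beta_T)f_1,\beta_Tf_2\rangle$. We find that
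$$\|\beta_T(\eta H)^rf\|^2\ll\frac{\eta}{pT}M^2+\eta^2\|\tilde\beta_T(\eta H)^{r-1}f\|^2 .$$
The lemma follows by induction from the trivial case $r=0$.
\end{proof}

Let $h$ lie in a compact subset of $G$. For a function $W$ supported in a bounded region of the $(x,t)$-plane and a compactly supported function $\omega$ on $\R$, define
$$P(W,\omega)(\G g)=\sum_{\g\in\G:\ h^{-1}\g g=[x,t,z]}W(x,t)\,\omega(z).$$
If $\g,\g'$ give nonzero terms with $|z-z'|\le1$, then $\|\g'\g^{-1}\|\ll1$. So when $\omega$ is supported in $[-L,L]$ with $L\ge1$,
\begin{equation}\label{e:trivial}
\|P(W,\omega)\|_\infty\ll L\|W\|_\infty\|\omega\|_\infty .
\end{equation}

A \emph{$(p,\rho)$-set} is a nonempty union $S$ of rectangles $\{|x-x_0|<p,\ |t-t_0|<\rho\}$ in a fixed bounded region. By the Vitali covering lemma, enlarging all the rectangles by a fixed factor multiplies $|S|$ by $O(1)$. Let $S^+$ be the union of the doubled rectangles. A \emph{cutoff} for $S$ is a smooth function $W$ with
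$$1_S\le W\le1_{S^+},\qquad|\partial_xW|\ll1/p,\qquad|\partial_tW|\ll1/\rho .$$
We measure the radial density of $S$ at scale $\eta$ by
$$d_{S,\eta}(x,t)=\eta^{-1}\big|\{t':|t'-t|\le2\eta,\ (x,t')\in S^+\}\big| .$$
From now on $\chi\geq0$ has integral one. Convolutions with $W$ are in the variable $t$.

\begin{prop}\label{p:var}
For every $c\in(0,1)$ there is $\phi\in C_c^\infty(-1,1)$ of integral one with the following property. Let $T$ be large, $\eta_0=T^{-c}$, $1/T\le p\le1$ and $1/T\le\rho\le\eta_0$. If $W$ is a cutoff for a $(p,\rho)$-set $S$, then
$$\|P(W-\phi_{\eta_0}*W,\chi_T)\|^2\lessapprox\frac{|S|\,K}{T},\qquad\text{where}\quad K=\sup_{\rho\le\eta\le\eta_0}\big\|P(d_{S,\eta},1_{|z|\le\eta/p})\big\|_\infty .$$
\end{prop}

\begin{proof}
Fix an integer $r\geq2/c$ and choose a real $\phi$ with $\int t^j\phi(t)\,dt=0$ for $0<j<r$. Then $\phi_{1/2}-\phi=\Phi^{(r)}$ for some $\Phi\in C_c^\infty(-1,1)$. Since $K\gg1$ and $|S|\gg T^{-2}$, pointwise errors of size $O(T^{-2})$ are harmless.

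Summing over the $O(\log T)$ scales $\eta=2^{-j}\eta_0\geq T^{-3}$, we have
$$W-\phi_{\eta_0}*W=\sum_\eta(\eta\partial_t)^r(\Phi_\eta*W)+O(T^{-2}).$$
By \eqref{e:trivial} we may drop the last term, and it is enough to treat one scale. Put $V=\Phi_\eta*W$ and $q=\eta/p\le\eta T$. Taylor's formula gives $\chi_T-\chi_T*\phi_q=O(\eta^r/T)$, and $\eta^r\le T^{-2}$. By \eqref{e:trivial} again, we may replace $\chi_T$ by $\chi_T*\phi_q$. Since $\partial_t=H-z\partial_z$, we are left with
\begin{equation}\label{e:piece}
\beta_TP\big((\eta\partial_t)^rV,\phi_q\big)=\sum_{j=0}^r\binom rj\eta^{r-j}\beta_T(\eta H)^jf_j,
\end{equation}
where $f_j=P(V,(-z\partial_z)^{r-j}\phi_q)$.

Let $\bar\eta=\max(\eta,\rho)$. For each fixed $l$ we have $|(\eta\partial_t)^lV|+p|\partial_x(\eta\partial_t)^lV|\ll d_{S,\bar\eta}$. When $\eta<\rho$, this uses that the radial fibres of $S^+$ are unions of intervals of length $4\rho$. As $p|z|\le\eta$ on the support of $\phi_q$, formula \eqref{e:fields} gives the pointwise bound
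$$|(\eta H)^lf_j|+p|X(\eta H)^lf_j|\ll q^{-1}P(d_{S,\bar\eta},1_{|z|\le q}).$$
The right side is at most $K/q$, and by unfolding its integral is $O(|S|)$. So Lemma \ref{l:comm} applies with $M^2\ll|S|K/q$. Since $\eta^{2r}\le\eta/T\le q/T$, the squared norm of \eqref{e:piece} is $O(qM^2/T)=O(|S|K/T)$.
\end{proof}

\subsection{The shrinking target problem}
For the low frequencies we need to count in a target of small angular width.

\begin{lem}\label{l:coarse}
Let $c_1=c_0/10$, let $0<\delta\le1$, and suppose that $\lambda=T\delta^2$ is large. For $V\in C^1$ supported in $[-2,2]^2$, put $V^\delta(x,t)=V(x/\delta,t)$. If $\hgt(ga_{1/T})\le\lambda^{c_1}$, then
$$P(V^\delta,\chi_T)(\G g)=\frac{\delta}{m(\G\bk G)}\iint V(x,t)e^{-t}\,dx\,dt+O\big(\delta\|V\|_{C^1}\lambda^{-c_1}\big).$$
\end{lem}

\begin{proof}
Assume $\|V\|_{C^1}\le1$. Write $P=P(V^\delta,\chi_T)$, $g'=ga_{1/T}$ and $\varepsilon=\lambda^{-c_1}$. Let $b_0$ be a smooth probability density on the $\varepsilon$-neighbourhood of the identity, with $\|b_0\|_{C^4}\ll\varepsilon^{-7}$, and put $b(\G k)=\sum_\g b_0(g'^{-1}\g k)$. By \eqref{e:count}, $\|b\|_{C^4}\ll\varepsilon^{-7}\hgt(g')^2\le\lambda^{9c_1}$. Unfolding gives
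$$\int_GP(\G g'ka_T)b_0(k)\,dk=\iiint V^\delta(x,t)\chi_T(z)\,b(\G hn_xa_{1/T}a_{e^t}\bar n_{z/T})\,e^{-t}dx\,dt\,dz .$$
The element $a_{e^t}\bar n_{z/T}$ stays in a compact set. By \eqref{e:equi} and integration by parts in $x$, the integral equals the stated main term up to an error $O(\delta\lambda^{9c_1-c_0})=O(\delta\varepsilon)$.

For $k$ in the support of $b_0$ we have $g'ka_T=g\,[O(\varepsilon/T),O(\varepsilon),O(\varepsilon T)]$. By \eqref{e:right}, passing from $g$ to $g'ka_T$ changes $(x/\delta,t,z/T)$ by $O(\varepsilon)$ in each term of $P$. Thus
$$|P(\G g)-P(\G g'ka_T)|\ll\varepsilon P^+(\G g'ka_T),$$
where $P^+$ is formed like $P$ from fixed nonnegative bump functions with larger supports. The computation above shows that the average of $P^+$ against $b_0$ is $O(\delta)$, and the lemma follows.
\end{proof}

\begin{prop}\label{p:miss}
Let $2<s<5$, let $\Omega\subseteq\R^2\setminus\{0\}$ be compact, and let $U$ be a bounded set on which \eqref{e:dioph} holds uniformly for $g=g_u$. For $v\in\Omega$, small $\delta$ and $T=\delta^{-s}$, there is a set $\cC(v,\delta)\subseteq\G\bk G$ of measure
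$$m(\cC(v,\delta))\lessapprox\delta^{s-2}$$
with the following property. Suppose that $u\in U$, that $w$ is $(\delta/T,\delta)$-close to $u$, and that $\G g_w\bar n_z\notin\cC(v,\delta)$ for some $|z|\le T$. Then there is $\g\in\G$ with $\|\g\|\asymp T$ and $\|\g u-v\|\ll\delta$.
\end{prop}

\begin{proof}
Write $v=h\be_2$ with $h$ in a compact set, and take $\chi$ supported in $2\le|z|\le3$. Let $S=(-\delta,\delta)^2$ and $W(x,t)=\theta(x/\delta)\theta(t/\delta)$, where $\theta$ is smooth and $1_{[-1,1]}\le\theta\le1_{(-2,2)}$. With $\lambda=T\delta^2$, define
$$\cC(v,\delta)=\{\G g:\ \hgt(ga_{1/T})\le\lambda^{c_1},\ P(W,\chi_T)(\G g)=0\}.$$
We use Proposition \ref{p:var} with $p=\rho=\delta$ and $\eta_0=\lambda^{-c_1/3}$. Here $d_{S,\eta}\ll\delta/\eta$, so $K\ll1$ by \eqref{e:trivial}.

We have $\phi_{\eta_0}*W=\delta V^\delta$ with $V(x,t)=\theta(x)(\phi_{\eta_0}*\theta_\delta)(t)$. This function satisfies $\|V\|_{C^1}\ll\eta_0^{-2}$ and $\iint Ve^{-t}=(\int\theta)^2+o(1)$. Lemma \ref{l:coarse} therefore gives $P(\phi_{\eta_0}*W,\chi_T)\gg\delta^2$ on $\cC(v,\delta)$. By Proposition \ref{p:var}, $\delta^4m(\cC(v,\delta))\lessapprox\delta^2/T$, which is the bound on the measure.

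Now let $u,w,z$ be as in the statement. The element $g_w\bar n_za_{1/T}$ is at bounded distance from $g_ua_{1/T}$, so its height is at most $\lambda^{c_1}$. Hence $P(W,\chi_T)(\G g_w\bar n_z)\ne0$. This gives $\g\in\G$ with $\g g_w=h[x,t,z'-z]$, where $|x|,|t|\le2\delta$ and $T\le|z'-z|\le4T$. Thus $\|\g\|\asymp T$ and $\g w=v+O(\delta)$. By (B), $\g u=v+O(\delta)$ as well.
\end{proof}

\subsection{Returns of a typical orbit}
The next lemma says that $\G_qu$ rarely returns to a rectangle of area $1/q$ around $u$. It involves no target, so its exceptional set can be removed for all targets at once.

\begin{lem}\label{l:return}
For almost every $u$ in the $(x,t)$-plane and all $C,\epsilon>0$,
\begin{equation}\label{e:return}
\#\Big\{\g\in\G_{Cq}:\ |x_{\g u}-x_u|\le\frac{C}{q\eta},\ |t_{\g u}-t_u|\le C\eta\Big\}\ll_{u,C,\epsilon}q^\epsilon
\end{equation}
uniformly for $q\geq1$ and $1/q\le\eta\le1$. Only $\g$ with $\g u$ in the upper half of $\R^2$ are counted.
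\end{lem}

\begin{proof}
We may fix $C$ and $\epsilon$, restrict $u$ to a bounded region, and take $q,\eta$ to be powers of $2$. Put $p=1/(q\eta)$ and tile the region by rectangles $R$ of size $p\times\eta$. For $R$ with centre $u_0$, let $g_0=g_{u_0}a_p$. Discard the rectangles with $\hgt(g_0)>q^\epsilon$. A Diophantine $u$ lies in none of them once $q$ is large.

Fix a remaining rectangle $R$, and suppose that $\g$ is counted for some $u\in R$. Write $g_0^{-1}\g g_0=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. By (A), this matrix equals $b_1\bar n_zb_2$, where $b_1,b_2$ are bounded upper triangular matrices and $|z|\ll pq=1/\eta$. Its norm is therefore $\asymp1+|c|\ll1/\eta$.

As $u$ ranges over $R$, the number $\xi=e^{-t_{u_0}}(x_u-x_{u_0})/p$ ranges over an interval of length $\asymp1$. If $\g$ is counted for $u$, then
$$c\xi+d=e^{(t_u-t_{\g u})/2}=1+O(\eta).$$
So $\g$ is counted for a proportion $O(\min(1,\eta/|c|))$ of the points of $R$. Group the $\g$ according to the dyadic size $L$ of $1+|c|$ and use \eqref{e:count}. The mean over $R$ of the left side of \eqref{e:return} is then
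$$\ll\hgt(g_0)^2\Big(1+\sum_{L\ll1/\eta}L^2\cdot\frac\eta L\Big)\ll q^{2\epsilon}.$$
Outside the discarded rectangles, the count thus exceeds $q^{3\epsilon}$ only on a set of area $O(q^{-\epsilon})$. These areas are summable over $q$ and $\eta$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

Call a bounded measurable set $U$ \emph{typical} if $|U|>0$ and both \eqref{e:dioph} and \eqref{e:return} hold on $U$ with constants independent of $u$. Only countably many values of $C$ and $\epsilon$ matter, so every set of positive area contains a typical set.

\subsection{Badly approximable targets}\label{s:bad}
Fix $s\in(2,3)$, $0<\alpha<1/s$, $T_0>0$, a compact subset $Q$ of the $(x,t)$-plane, and a compact set $\Omega\subseteq\R^2\setminus\{0\}$. Consider the compact set
$$\cZ=\{(u,v)\in Q\times\Omega:\ \|\g u-v\|\geq\|\g\|^{-\alpha}\text{ for all $\g\in\G$ with }\|\g\|\geq T_0\}.$$
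For $U\subseteq Q$, $v\in\Omega$ and $0<\rho\le1$, let $S_U(v,\rho)$ be the union of the rectangles
$$\{|x-x_u|<\rho^{s+1},\ |t-t_u|<\rho\}$$
over all $u\in U$ such that $(u,v')\in\cZ$ for some $v'$ with $\|v'-v\|\le\rho$. We say that $U$ has \emph{decay $\kappa$} if $|S_U(v,\rho)|\ll\rho^\kappa$ uniformly in $v$ and $\rho$. Every $U$ has decay $0$, and our aim is to reach a decay greater than $2$. Put
$$\vartheta(\kappa)=\max\Big(0,\frac{2\kappa}{s+1}-1\Big),\qquad\sigma(\kappa)=s+3-\kappa+\vartheta(\kappa).$$
For each dyadic $\rho$, fix a $\rho/2$-dense subset $\Omega_\rho\subseteq\Omega$ with $O(\rho^{-2})$ points.

\begin{lem}\label{l:prune}
Let $U\subseteq Q$ be typical with decay $\kappa\in[0,2]$, and let $\sigma>\sigma(\kappa)$ and $\nu>0$. For almost every $u\in U$, the following holds for all sufficiently small dyadic $\rho$. If $v\in\Omega_\rho$, $u\in S_U(v,\rho)$ and $T=\rho^{-\sigma}$, then
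\begin{equation}\label{e:prune}
\#\{\g\in\G_T:\g u\in S_U(v,\rho)\}\le T^{1+\nu}\rho^\kappa .
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\nu$ is small. Fix $\rho$ and $v$, put $p=\rho^{s+1}\geq1/T$ and $S=S_U(v,\rho)$, and let $B$ be the set of $u\in U\cap S$ for which \eqref{e:prune} fails. By the Borel--Cantelli lemma it suffices to prove that
\begin{equation}\label{e:B}
|B|\lessapprox\rho^{2+\sigma-\sigma(\kappa)} .
\end{equation}
Let $W$ be a cutoff for $S$. We use Proposition \ref{p:var} with $h=1$, with $\eta_0=T^{-\nu/2}$, and with $\chi$ positive on a sufficiently long fixed interval about $0$.

\emph{The quantity $K$.} Let $\rho\le\eta\le\eta_0$ and $q=\eta/p$. Define $p_1=p/\eta^2$ and $\rho_1=p_1^{1/(s+1)}$, so that $\rho\le\rho_1\le1$. Tile the plane by rectangles $R$ of size $p_1\times\eta$, each of area $1/q$.

We claim that the sum $P(d_{S,\eta},1_{|z|\le q})(\G g)$ has $\lessapprox1$ nonzero terms with $(x,t)$ in a given $R$. Fix one such term $\g_0$ and put $w=\g_0g\be_2$. Since $d_{S,\eta}(w)\ne0$, there is $u\in U$ with $|x_u-x_w|<2p$. Let $\tilde u$ be the multiple of $u$ with $t_{\tilde u}=t_w$. For any other such term $\g$, the element $\g_1=\g\g_0^{-1}$ has norm $O(q)$ by (A), and $\g_1w\in R$. As $p=\eta/q$, fact (B) shows that $\g_1\tilde u$ is $(p,\eta)$-close to $\g_1w$, and hence $(p_1,\eta)$-close to $\tilde u$. After scaling, $\g_1u$ is $(p_1,\eta)$-close to $u$. Since $p_1=1/(q\eta)$, the claim follows from \eqref{e:return}.

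Let $S^*$ be $S_U(v,\rho_1)$ with its rectangles tripled, and let $R^*$ be $R$ stretched by a factor $5$ in the $t$-direction. On $R$ we have $d_{S,\eta}\le|S^*\cap R^*|/|R|$. Summing over $R$ and using the decay of $U$, we get
$$\|P(d_{S,\eta},1_{|z|\le q})\|_\infty\lessapprox q|S^*|\ll q\rho_1^\kappa=\rho^{\kappa-s-1}\eta^{1-2\kappa/(s+1)} .$$
Therefore
\begin{equation}\label{e:K}
K\lessapprox\rho^{\kappa-s-1-\vartheta(\kappa)}=\rho^{2-\sigma(\kappa)} .
\end{equation}

\emph{The low frequencies.} Divide the $x$-axis into intervals $I$ of length $p$. Let $\ell_I$ be the supremum of the measures of the fibres of $S^+$ over points of $I$. Then $\sum_Ip\,\ell_I\ll|S|$, and $|\phi_{\eta_0}*W|\ll\ell_I/\eta_0$ over $I$. If $\ell_I\ne0$, then $I$ is within $O(p)$ of $x_w$ for some $w\in U$. So for $u\in U$ and $|z|\le T$, the estimates \eqref{e:box} and \eqref{e:dioph} give
\begin{equation}\label{e:low}
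|P(\phi_{\eta_0}*W,\chi_T)(\G g_u\bar n_z)|\lessapprox\frac1T\sum_IpT\,\frac{\ell_I}{\eta_0}\ll T^{\nu/2}\rho^\kappa .
\end{equation}

\emph{The area of $B$.} Let $\mathcal B=\{\G g_u\bar n_z:u\in B,\ |z|\le T\}$ and $E=P(W-\phi_{\eta_0}*W,\chi_T)$. By (A) and the definition of $B$, we have $P(W,\chi_T)\gg T^\nu\rho^\kappa$ on $\mathcal B$. Comparing with \eqref{e:low}, we see that $E\asymp P(W,\chi_T)\gg\rho^\kappa$ there. Since $W=1$ on $B$, unfolding and Proposition \ref{p:var} give
$$|B|\ll\int_{\mathcal B}P(W,\chi_T)\,dm\ll\rho^{-\kappa}\|E\|^2\lessapprox\rho^{-\kappa}\frac{|S|K}{T}\ll\frac KT .$$
Together with \eqref{e:K}, this proves \eqref{e:B}.
\end{proof}

We can now combine the estimates at two different scales.

\begin{prop}\label{p:step}
If $U\subseteq Q$ is typical with decay $\kappa\in[0,2]$, then for every
$$\kappa'<F(\kappa):=s-2+\frac{s\kappa}{\sigma(\kappa)}$$
there is a typical set $U'\subseteq U$ with decay $\kappa'$.
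\end{prop}

\begin{proof}
Choose $\sigma>\sigma(\kappa)$ and $\nu>0$ with $\kappa'<s-2+s\kappa/\sigma-s\nu$. Let $U'\subseteq U$ be a set of positive area on which the conclusion of Lemma \ref{l:prune} holds for all dyadic $\rho$ below a common threshold. For $v\in\Omega$ and small $\delta$, put
$$T=\delta^{-s},\qquad S=S_{U'}(v,\delta),\qquad\tilde S=\{g_w\bar n_z:w\in S,\ |z|\le T\}.$$
The Haar measure of $\tilde S$ is $\asymp T|S|$. Its image in $\G\bk G$ lies in $\cC(v,\delta)$. Otherwise Proposition \ref{p:miss} would give $(u,v')\in\cZ$ and $\g\in\G$ with $\|\g\|\asymp T$ and $\|\g u-v'\|\ll T^{-1/s}$, which is impossible for large $T$ because $\alpha<1/s$.

Next we bound the multiplicity of the map $\tilde S\to\G\bk G$. Let $g_w\bar n_z\in\tilde S$, and let $u\in U'$ be the centre of a rectangle of $S$ containing $w$. If $\g g_w\bar n_z\in\tilde S$, then $\g w\in S$ and $\|\g\|\le CT$ for a constant $C$. By (B), $\g u$ is $(\delta^{s+1},\delta)$-close to the centre of a rectangle of $S$.

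Let $\rho$ be the largest dyadic number with $\rho^{-\sigma}\geq CT$, and take $v_0\in\Omega_\rho$ within $\rho/2$ of $v$. Then $\rho\asymp\delta^{s/\sigma}$, so $\delta=o(\rho)$. It follows that $u$ and $\g u$ both lie in $S_U(v_0,\rho)$. By \eqref{e:prune}, the multiplicity is $O(T^{1+\nu}\rho^\kappa)$. Hence
$$|S|\ll T^\nu\rho^\kappa\,m(\cC(v,\delta))\lessapprox\delta^{\,s-2+s\kappa/\sigma-s\nu},$$
and so $U'$ has decay $\kappa'$.
\end{proof}

\subsection{Lattices with cusps}
Assume now that $\G$ is not cocompact. By reduction theory (see \cite[Chapter 2]{Iwa02}), there is a finite set of elements $\zeta\in G$ with the following properties. Each group $\zeta^{-1}\G\zeta$ contains $n_1$. All vectors in $\G\zeta\be_1$ have length $\gg1$. Every element of $G$ can be written, for one of these $\zeta$, as $\g\zeta n_xa_yk$ with $\g\in\G$, $y\gg1$ and $k\in\mathrm{SO}(2)$. Multiplying $\zeta$ on the right by a suitable $n_x$, we may also assume that $0$ is a cusp of $\zeta^{-1}\G\zeta$. This group then contains $\bar n_b$ for some $b>0$.

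\begin{prop}\label{p:cusp}
Let $u$ be Diophantine, $v\neq0$ and $s>10/3$. For every small $\delta$ and $T=\delta^{-s}$, there is $\g\in\G$ with $\|\g\|\lessapprox T$ and $\|\g u-v\|\ll\delta$.
\end{prop}

\begin{proof}
Write $u=g\be_2$ and $v=h\be_2$. Choose $\zeta$ and $\g_1,\g_2\in\G$ so that
$$ha_\delta=\g_1\zeta h_1,\quad h_1=n_xa_yk,\qquad ga_{1/T}=\g_2\zeta g_1,\quad\|g_1\|\lessapprox1,$$
with $y\gg1$. The bound on $g_1$ is possible by \eqref{e:dioph}. Let $g_1\be_2=(w_1,w_2)$. Replacing $g_1$ by $n_1g_1$ if necessary, and changing $\g_2$ accordingly, we have $|w_1|^{\pm1}\lessapprox1$.

Define affine functions $\ell_1,\ell_2$ by
$$\begin{pmatrix}\ell_1(j)\\ \ell_2(j)\end{pmatrix}=h_1^{-1}\begin{pmatrix}j\\1\end{pmatrix}=\sqrt y\;k^{-1}\begin{pmatrix}(j-x)/y\\1\end{pmatrix}.$$
Fix a constant $C$ with $Cy\geq2$. On one of the intervals $\pm(j-x)\in[Cy,2Cy]$, the two summands of $\ell_2(j)$ in this formula do not have opposite signs. Call this interval $I$. On $I$ we have $|\ell_1|\ll\sqrt y\asymp|\ell_2|$.

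The slopes satisfy $|\ell_1'|,|\ell_2'|\le y^{-1/2}$. The vector $h^{-1}\g_1\zeta\be_1=(\delta^{1/2}\ell_1',\delta^{-1/2}\ell_2')$ has length $\gg1$, so $|\ell_2'|\gg\delta^{1/2}$. Hence $N=\sqrt y/|\ell_2'|$ satisfies
\begin{equation}\label{e:N}
y\le N\ll\sqrt{y/\delta},
\end{equation}
and in particular $y\ll1/\delta$.

For integers $j\in I$ and $l$, consider $\g=\g_1\zeta\,n_j\bar n_{bl}\,\zeta^{-1}\g_2^{-1}\in\G$. With $\Lambda=\sqrt{T\delta}$ and $Z=w_2+blw_1$, we compute
$$h^{-1}\g u=\frac1\Lambda\begin{pmatrix}\delta\,(Z\ell_1(j)+w_1\ell_1')\\ Z\ell_2(j)+w_1\ell_2'\end{pmatrix}.$$
It is enough to find $j,l$ with
\begin{equation}\label{e:goal}
Z\ell_2(j)+w_1\ell_2'=\Lambda(1+O(\delta)).
\end{equation}
Indeed, \eqref{e:goal} gives $|Z|\ll\Lambda/\sqrt y$, and so $h^{-1}\g u=\be_2+O(\delta)$. It also gives $1+|l|\lessapprox\Lambda/\sqrt y$. Since $\|h_1^{-1}n_j\|\ll\sqrt y$, the element $\g=ha_\delta\,h_1^{-1}n_j\,\bar n_{bl}\,g_1a_Tg^{-1}$ then has norm $\lessapprox\delta^{-1/2}\Lambda T^{1/2}=T$.

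Put
$$f(j)=\frac1{bw_1}\Big(\frac{\Lambda-w_1\ell_2'}{\ell_2(j)}-w_2\Big),\qquad J=\frac{|w_1|\sqrt y}{\Lambda\delta}.$$
Condition \eqref{e:goal} holds as soon as $|f(j)-l|\le1/J$. If $J\le2$, any $j$ will do, so assume $J>2$. Because $s>10/3$,
\begin{equation}\label{e:J}
J^2=w_1^2y\,\delta^{s-3}=o(y\delta^{1/3})\qquad(\delta\to0).
\end{equation}
Suppose that no value $f(j)$, $j\in I\cap\Z$, is within $1/J$ of an integer. Expanding the periodic tent function of half-width $1/J$ in a Fourier series, we get
$$\Sigma:=\frac1y\sum_{n\geq1}(1+n/J)^{-2}|S_n|\gg1,\qquad S_n=\sum_{j\in I\cap\Z}e^{2\pi inf(j)}.$$
On $I$ we have $|f^{(r)}|\asymp\Delta_r:=1/(J\delta N^r)$ for $r=2,3$. Van der Corput's second and third derivative tests \cite[Theorems 5.9 and 5.11]{Tit86} give
$$|S_n|\ll y(n\Delta_2)^{1/2}+(n\Delta_2)^{-1/2},\qquad|S_n|\ll y(n\Delta_3)^{1/6}+y^{1/2}(n\Delta_3)^{-1/6}.$$

If $N\le\delta^{-2/3}$, the second of these bounds and \eqref{e:J} yield
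$$\Sigma^6\ll\frac{J^6}{\delta N^3}+\frac{J^6\delta N^3}{y^3}=o\Big(\frac{y^3}{N^3}+\delta^2N^3\Big).$$
If $N>\delta^{-2/3}$, the first one yields
$$\Sigma^2\ll\frac{J^2}{\delta N^2}+\frac{J^2\delta N^2}{y^2}=o\Big(\frac{y}{\delta^{2/3}N^2}+\frac{\delta^{4/3}N^2}{y}\Big).$$
By \eqref{e:N}, $\Sigma=o(1)$ in both cases. This contradiction proves the proposition.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{t:main}]
The exponents and the Diophantine condition are unchanged if $u$ is replaced by $\g u$, or $(u,v)$ by $(-u,-v)$. We may therefore take $u$ in the upper half of $\R^2$.

For part (1), let $s=13/5$. Every pair with $v\neq0$ and $\mu_\G(u,v)<1/s$ belongs to one of countably many sets $\cZ$ as in Section \ref{s:bad}. So it suffices to show that the projection of each $\cZ$ to $Q$ is a null set. If it is not, it contains a typical set $U$, which has decay $0$.

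For $0\le\kappa\le\frac95$ we have $\sigma(\kappa)=\frac{28}5-\kappa$, and
$$\sigma(\kappa)\big(F(\kappa)-\kappa\big)=\Big(\kappa-\frac95\Big)^2+\frac3{25}>0 .$$
For $\frac95\le\kappa\le2$ we have $\sigma(\kappa)=\frac{23}5-\frac49\kappa$, and
$$\sigma(\kappa)\big(F(\kappa)-\kappa\big)=\frac49\kappa^2-\frac{34}{15}\kappa+\frac{69}{25}\geq\frac1{225},$$
the minimum being attained at $\kappa=2$. Thus $F(\kappa)-\kappa$ has a positive lower bound on $[0,2]$. Finitely many applications of Proposition \ref{p:step} now give a typical set $U'\subseteq U$ with decay $\kappa>2$. Every $u\in U'$ has a target $v\in\Omega$ with $(u,v)\in\cZ$, so
$$|U'|\le\sum_{v\in\Omega_\rho}|S_{U'}(v,\rho)|\ll\rho^{\kappa-2}.$$
Letting $\rho\to0$ contradicts $|U'|>0$.

For part (2), let $u$ be Diophantine, $v\ne0$, $4<s<5$ and $T=\delta^{-s}$. The set
$$\{g_w\bar n_z:\ |x_w-x_u|<\delta/T,\ |t_w-t_u|<\delta,\ |z|\le T\}$$
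has Haar measure $\asymp\delta^2$. Its right translate by $a_{1/T}$ lies within bounded distance of $g_ua_{1/T}$. By \eqref{e:count} and \eqref{e:dioph}, it therefore maps to $\G\bk G$ with multiplicity $\lessapprox1$. Since $s-2>2$, its image is not contained in $\cC(v,\delta)$ once $\delta$ is small. Proposition \ref{p:miss}, with $U=\{u\}$, then gives for every large $T$ an element $\g\in\G$ with $\|\g\|\ll T$ and $\|\g u-v\|\ll T^{-1/s}$. Letting $s\to4$, we get $\hat\mu_\G(u,v)\geq1/4$.

Part (3) follows from Proposition \ref{p:cusp} on letting $s\to10/3$.
\end{proof}

\begin{thebibliography}{GGN18}

\bibitem[Bur90]{Bur90}
M.~Burger, Horocycle flow on geometrically finite surfaces, \emph{Duke Math. J.} 61 (1990), 779--803.

\bibitem[C\'or77]{Cor77}
A.~C\'ordoba, The Kakeya maximal function and the spherical summation multipliers, \emph{Amer. J. Math.} 99 (1977), 1--22.

\bibitem[FFT16]{FFT16}
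L.~Flaminio, G.~Forni and J.~Tanis, Effective equidistribution of twisted horocycle flows and horocycle maps, \emph{Geom. Funct. Anal.} 26 (2016), 1359--1448.

\bibitem[GGN18]{GGN18}
A.~Ghosh, A.~Gorodnik and A.~Nevo, Best possible rates of distribution of dense lattice orbits in homogeneous spaces, \emph{J. Reine Angew. Math.} 745 (2018), 155--188.

\bibitem[GSW19]{GSW19}
L.~Guth, N.~Solomon and H.~Wang, Incidence estimates for well spaced tubes, \emph{Geom. Funct. Anal.} 29 (2019), 1844--1863.

\bibitem[GW07]{GW07}
A.~Gorodnik and B.~Weiss, Distribution of lattice orbits on homogeneous varieties, \emph{Geom. Funct. Anal.} 17 (2007), 58--115.

\bibitem[Iwa02]{Iwa02}
H.~Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[Kat68]{Kat68}
T.~Kato, Smooth operators and commutators, \emph{Studia Math.} 31 (1968), 535--546.

\bibitem[Kel16]{Kel16}
D.~Kelmer, Approximation of points in the plane by generic lattice orbits, arXiv:1606.08540.

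\bibitem[Led99]{Led99}
F.~Ledrappier, Distribution des orbites des r\'eseaux sur le plan r\'eel, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 329 (1999), 61--64.

\bibitem[LN12a]{LN12a}
M.~Laurent and A.~Nogueira, Approximation to points in the plane by $\SL(2,\Z)$-orbits, \emph{J. Lond. Math. Soc. (2)} 85 (2012), 409--429.

\bibitem[LN12b]{LN12b}
M.~Laurent and A.~Nogueira, Inhomogeneous approximation with coprime integers and lattice orbits, \emph{Acta Arith.} 154 (2012), 413--427.

\bibitem[MW12]{MW12}
F.~Maucourant and B.~Weiss, Lattice actions on the plane revisited, \emph{Geom. Dedicata} 157 (2012), 1--21.

\bibitem[Str13]{Str13}
A.~Str\"ombergsson, On the deviation of ergodic averages for horocycle flows, \emph{J. Mod. Dyn.} 7 (2013), 291--328.

\bibitem[Sul82]{Sul82}
D.~Sullivan, Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics, \emph{Acta Math.} 149 (1982), 215--237.

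\bibitem[Tit86]{Tit86}
E.~C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford Univ. Press, 1986.

\end{thebibliography}
\end{document}
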